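# A characterization of the reducibility spectra of equivalence relations and of ceers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokina, Rossegger and San Mauro proved that every upward closed set of Turing degrees with a countable basis is the reducibility spectrum of a pair of equivalence relations on $\omega$, and is also a bi-reducibility spectrum. We determine these spectra completely. The nonempty spectra of either kind are exactly the upward closures of nonempty closed subsets of Baire space. All of them are realized by relations whose classes have at most two elements. For computably enumerable equivalence relations, the nonempty spectra of either kind are exactly the upward closures of $\Pi^0_2$ classes that have a $\Delta^0_2$ member.

## 1. Introduction

Let $R,S$ be equivalence relations on $\omega$. A *reduction* of $R$ to $S$ is a function $g$ such that $x\,R\,x'\iff g(x)\,S\,g(x')$ for all $x,x'$. Write $R\le_{\mathbf d}S$ if the Turing degree $\mathbf d$ computes a reduction. The *reducibility spectrum* and *bi-reducibility spectrum*, introduced in [FRS], are
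$$
\operatorname{DgSp}_\Rightarrow(R,S)=\{\mathbf d:R\le_{\mathbf d}S\},\qquad
\operatorname{DgSp}_\Leftrightarrow(R,S)=\operatorname{DgSp}_\Rightarrow(R,S)\cap\operatorname{DgSp}_\Rightarrow(S,R).
$$
Their least elements, when they exist, are the *degree of reducibility* and the *degree of bi-reducibility* of the pair. A *ceer* is a computably enumerable equivalence relation.

### Previous results

Fokina, Rossegger and San Mauro [FRS] proved the following.

* Every upward closed set of degrees with a countable basis is a reducibility spectrum (Theorem 2.4). It is also the bi-reducibility spectrum of two relations whose classes are finite, though of unbounded size (Theorem 5.1). Here a *basis* is an antichain that generates the set under upward closure.
* By counting, some upward closed set is not a reducibility spectrum (Proposition 2.2).
* Some reducibility spectrum of ceers omits $\mathbf 0$ and contains the degrees of all members of a nonempty $\Pi^0_1$ class in $2^\omega$. This spectrum has no countable basis (Theorem 3.5 and Corollary 3.6).
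* Some reducibility spectrum of ceers has no basis at all (Theorem 4.3).

To my knowledge these are the strongest previous results, and no characterization was known, either in general or for ceers. There are related results on isomorphisms between computable structures [CR, L]. They do not apply directly here, since a pair of computable equivalence relations has a trivial spectrum.

### New results

For $P\subseteq\omega^\omega$, let
$$\operatorname{Up}(P)=\{\mathbf d:\mathbf d\text{ computes a member of }P\}.$$
A *tree* is a subset of $\omega^{<\omega}$ closed under initial segments, and $[T]$ is the set of infinite paths through $T$. The sets $[T]$ are exactly the closed subsets of $\omega^\omega$.

**Theorem A.** *Let $\mathcal A$ be a nonempty set of Turing degrees and let $X\subseteq\omega$. The following are equivalent.*

1. *$\mathcal A$ is the reducibility spectrum of two $X$-computable equivalence relations.*
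2. *$\mathcal A$ is the bi-reducibility spectrum of two $X$-computable equivalence relations.*
3. *$\mathcal A=\operatorname{Up}([T])$ for an $X$-computable tree $T$ with an $X$-computable path.*
4. *There are $X$-computable equivalence relations $R,S$, all of whose classes have at most two elements, such that $S\le_{\mathbf 0}R$ and $\operatorname{DgSp}_\Rightarrow(R,S)=\operatorname{DgSp}_\Leftrightarrow(R,S)=\mathcal A$.*

*In particular, the nonempty spectra of either kind are exactly the sets $\operatorname{Up}(P)$ with $P\subseteq\omega^\omega$ nonempty and closed.*

Theorems 2.4 and 5.1 of [FRS] follow by taking the discrete closed set $P=\{n^\frown B_n:n\in\omega\}$, where the $B_n$ represent the degrees in the basis. The bound of two on the class size is optimal, since the only relation whose classes are all singletons is equality.

**Theorem B.** *For a nonempty set $\mathcal A$ of Turing degrees, the following are equivalent.*

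1. *$\mathcal A$ is the reducibility spectrum of two ceers.*
2. *$\mathcal A$ is the bi-reducibility spectrum of two ceers.*
3. *$\mathcal A$ is the reducibility or bi-reducibility spectrum of two $\Delta^0_2$ equivalence relations.*
4. *$\mathcal A=\operatorname{Up}(P)$ for a lightface $\Pi^0_2$ class $P\subseteq\omega^\omega$ with a $\Delta^0_2$ member.*
5. *$\mathcal A=\operatorname{Up}([T])\cup\{\mathbf d:\mathbf d\ge\mathbf 0'\}$ for a computable tree $T$.*

It follows, for example, that the degrees of reducibility of ceers are exactly the $\Delta^0_2$ degrees. It also follows that some spectrum of ceers has a basis of size continuum. These consequences are proved in Section 5.

### Method

Both constructions have one *room* for each node of a tree. Each room embeds in the rooms of its extensions, and $S$ is obtained from $R$ by deleting the room at the root. A path gives a reduction by shifting the rooms along it. Conversely, if a reduction respects rooms, then following the successive displacements of the root gives a path. This is a version of the coding of paths by matchings used by Aharoni, Magidor and Shore [AMS]; see also [FJLM, Lemma 5.1].

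The difficulty is that an equivalence relation has no structure that forces a reduction to respect rooms. We design the rooms so that a reduction which sufficiently disrespects them computes a prescribed set. The idea of making unwanted reductions compute a prescribed set already appears in [FRS], where it is implemented with introreducible sets.

We write $\sigma\preceq\tau$ if $\sigma$ is an initial segment of $\tau$, and $\varnothing$ for the empty string. Relations on infinite computable sets are identified with relations on $\omega$ through computable bijections.

## 2. Two preliminary observations

**Lemma 2.1.** *Let $R,S\le_T X$. If $S$ has at least as many classes as $R$, then $X$ computes a reduction of $R$ to $S$. Each of the two spectra of $(R,S)$, if nonempty, equals $\operatorname{Up}([T])$ for an $X$-computable tree $T$ with an $X$-computable path.*

*Proof.* The first assertion is the greedy construction of [FRS, Proposition 2.1]. If $x\,R\,x'$ for some $x'<x$, put $g(x)=g(x')$. Otherwise let $g(x)$ be the least number that is $S$-inequivalent to all earlier values.

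The reductions of $R$ to $S$ are the paths through the $X$-computable tree
$$\{\sigma:\forall x,x'<|\sigma|\ \ (x\,R\,x'\iff\sigma(x)\,S\,\sigma(x'))\}.$$
Likewise, the joins $f\oplus g$ of reductions in the two directions are the paths through an $X$-computable tree. If one of these trees has a path, then the first assertion gives it an $X$-computable path. ∎

For $y\in\omega^\omega$, define the *shift along $y$* by
$$
s_y(\sigma)=\begin{cases}y\restriction(|\sigma|+1)&\text{if }\sigma\prec y,\\ \sigma&\text{otherwise.}\end{cases}
$$
The following is immediate.

**Lemma 2.2.** *The map $s_y$ is $y$-computable and injective, and $\sigma\preceq s_y(\sigma)\ne\varnothing$ for all $\sigma$. If $y\in[T]$, then $\sigma\in T\iff s_y(\sigma)\in T$.*

## 3. Relations with classes of size at most two

**Proposition 3.1.** *Let $T$ be a tree and let $y_0\in[T]$. There are equivalence relations $R,S\le_T T\oplus y_0$, with all classes of size at most two, such that $S\le_{\mathbf 0}R$ and $\operatorname{DgSp}_\Rightarrow(R,S)=\operatorname{Up}([T])$.*

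### 3.1. A family of edge-coloured graphs

Fix a computable injection $(i,\sigma)\mapsto p(i,\sigma)$ from $\omega\times\omega^{<\omega}$ into the primes congruent to $3$ modulo $4$, such that $p(i,\sigma)>2^i$. Graphs with index $i$ will have edge colours $0,\dots,2^i-1$.

For an odd prime $p>2^i$, define the *block* $B(i,p)$ as follows. In $\mathbb F_p^2$, put
$$v_z=(z,z^2)\quad(0\le z\le 2^i),\qquad w=v_{2^i}.$$
These points are distinct, and no three of them are collinear.

Take two vertices $x^-,x^+$ for each $x\in\mathbb F_p^2$. For each $x$ and each colour $z<2^i$, join $x^-$ to $(x+v_z)^+$ by an edge of colour $z$. (This is a two-dimensional variant of the classical cyclic one-factorization of $K_{p,p}$.) Finally, delete the vertices $0^-$ and $w^+$.

Exactly two of the remaining vertices have no edge of colour $z$. We call them the *$z$-entrance* $v_z^+$ and the *$z$-exit* $(w-v_z)^-$.

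The *room* $W(i,\sigma)$ consists of disjoint blocks
$$B_k=B\bigl(i,p(i,\sigma\restriction k)\bigr),\qquad 0\le k\le|\sigma|,$$
together with linking edges. For every $k<|\sigma|$ and every colour $z$, a linking edge of colour $z$ joins the $z$-exit of $B_k$ to the $z$-entrance of $B_{k+1}$. Rooms are finite and can be constructed uniformly from $(i,\sigma)$.

**Lemma 3.2.**

(a) *Each room is a simple graph in which the edges of each colour form a nonempty matching. If $\sigma\preceq\tau$, then $W(i,\sigma)$ is canonically an induced coloured subgraph of $W(i,\tau)$.*

(b) *The edges of any three distinct colours form a connected spanning subgraph of $W(i,\sigma)$.*

(c) *Let $a,b$ be distinct colours and let $q\equiv3\pmod 4$ be prime. The edges of colours $a,b$ in $W(i,\sigma)$ contain a cycle of length $2q$ if and only if $q=p(i,\rho)$ for some $\rho\preceq\sigma$.*

*Proof.* Part (a) is immediate from the construction.

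Fix distinct colours $a,b$, and consider a block $B(i,p)$ before the two deletions. Following an $a$-edge and then a $b$-edge leads from $x^-$ to $(x+v_a-v_b)^-$. Let $\Lambda=\mathbb F_p(v_a-v_b)$. The components in colours $a,b$ are therefore the $p$ cycles
$$C_L=\{x^-:x\in L\}\cup\{(x+v_a)^+:x\in L\},\qquad L\in\mathbb F_p^2/\Lambda,$$
each of length $2p$. Since $w,v_a,v_b$ are not collinear, $w-v_a\notin\Lambda$. Thus $0^-$ and $w^+$ lie on different cycles.

After the deletions, the components in colours $a,b$ are $p-2\ge1$ cycles of length $2p$ and two paths with $2p-1$ vertices each. One path joins the $a$-entrance to the $b$-entrance. The other joins the $a$-exit to the $b$-exit.

In a room, the linking edges join the exit path of each block to the entrance path of the next. If these blocks have primes $p,p'$, the result is a cycle of length $2(p+p'-1)$. No other cycles in colours $a,b$ are created. Since $p+p'-1\equiv1\pmod 4$, part (c) follows.

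For (b), let $c$ be a third colour. Before the deletions, there are $p$ edges of colour $c$ from $C_L$ to $C_{L+v_c-v_a}$. At most two are deleted, so at least one survives. By non-collinearity, $v_c-v_a$ generates the group $\mathbb F_p^2/\Lambda$ of order $p$. What remains of each $C_L$ is connected, so the block is connected in colours $a,b,c$. The linking edges connect the blocks to one another. ∎

### 3.2. The relations

Fix $Z\in2^\omega$ with $Z\equiv_T y_0$, and put
$$z_i=\sum_{k<i}Z(k)2^k<2^i.$$
Thus the colour $z_i$ codes $Z\restriction i$.

A *state* of a room $W$ is either one of its colours or the symbol $*$. For a colour $z$, let $E_z^W$ be the equivalence relation on the vertices of $W$ whose nonsingleton classes are the edges of colour $z$. Let $E_*^W$ be equality. The *true state* of $W(i,\sigma)$ is $z_i$ if $\sigma\in T$, and is $*$ otherwise.

Take pairwise disjoint copies of all rooms $W(i,\sigma)$, for $i\in\omega$ and $\sigma\in\omega^{<\omega}$. Let $R$ be the disjoint union of the relations given by their true states. Let $S$ be the restriction of $R$ to the rooms with $\sigma\neq\varnothing$.

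Both domains are infinite and computable. Both relations are computable in $T\oplus y_0$, and all classes have at most two elements. Inclusion is a computable reduction of $S$ to $R$.

Given $y\in[T]$, map each $W(i,\sigma)$ canonically into $W(i,s_y(\sigma))$. By Lemma 2.2, distinct rooms go to distinct rooms in the domain of $S$, and true states are preserved. By Lemma 3.2(a), this map is a $y$-computable reduction. Hence
$$\operatorname{Up}([T])\subseteq\operatorname{DgSp}_\Rightarrow(R,S).$$

### 3.3. Every reduction computes a path

Let $g$ be any reduction of $R$ to $S$. Call a colour $z$ *plausible* for a room $W$ if states can be assigned to the finitely many rooms meeting $g[W]$ so that $g\restriction W$ is a reduction of $E_z^W$ to the disjoint union of the relations given by those states.

This is a finite condition that mentions neither $T$ nor $Z$. So $g$ computes the set of plausible colours, uniformly in the room.

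**Lemma 3.3.** *Let $\sigma\in T$ and $W=W(i,\sigma)$. Then $z_i$ is plausible for $W$. If at least three colours are plausible for $W$, then $g$ maps $W$ injectively into a single room $W(i,\tau)$, where $\sigma\preceq\tau$ and $\tau\in T\setminus\{\varnothing\}$.*

*Proof.* The true states witness that $z_i$ is plausible.

Suppose $a,b,c$ are distinct plausible colours. The endpoints of any edge with one of these colours are mapped into a common room. By Lemma 3.2(b), $g[W]$ lies in a single room $W'=W(i',\tau)$. This room is in the domain of $S$, so $\tau\ne\varnothing$.

If $x,x'\in W$ and $g(x)=g(x')$, then $x,x'$ are equivalent under both $E_a^W$ and $E_b^W$. Since $W$ is simple, $x=x'$. Thus $g$ is injective on $W$.

Consequently, a state of $W'$ witnessing the plausibility of a colour cannot be $*$: the endpoints of an edge of that colour have distinct images, which must be equivalent. Applying this to $z_i$ and the true state of $W'$ gives $\tau\in T$.

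Let $a',b'$ be colours of $W'$ witnessing the plausibility of $a,b$. They are distinct, since the pullbacks of $E_{a'}^{W'}$ and $E_{b'}^{W'}$ under $g\restriction W$ are the distinct relations $E_a^W$ and $E_b^W$.

By Lemma 3.2(c), $W$ has a cycle of length $2p(i,\sigma)$ in colours $a,b$. Its image is a cycle of the same length in colours $a',b'$. By Lemma 3.2(c) again, $p(i,\sigma)=p(i',\rho)$ for some $\rho\preceq\tau$. Hence $i'=i$ and $\sigma=\rho\preceq\tau$. ∎

For each $i$, run the following procedure, which is uniformly $g$-computable. Start with $\sigma_0=\varnothing$. Given $\sigma_n$:

* if $W(i,\sigma_n)$ has at most two plausible colours, halt and output the set $L_i$ of these colours;
* otherwise, let $W(i,\sigma_{n+1})$ be the room containing $g[W(i,\sigma_n)]$, and continue.

By Lemma 3.3 and induction, the procedure is well defined, every $\sigma_n$ belongs to $T$, and $\sigma_n\preceq\sigma_{n+1}$. If the procedure halts, then $z_i\in L_i$.

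*Case 1: for some $i$ the procedure never halts.* We claim that the sequence $(\sigma_n)$ is strictly increasing. Otherwise, let $n$ be least with $\sigma_{n+1}=\sigma_n$. Since $\sigma_1\neq\varnothing$, we have $n\ge1$ and $\sigma_{n-1}\ne\sigma_n$.

Now $g$ maps the finite set $W(i,\sigma_n)$ injectively into itself, hence onto itself. It also maps $W(i,\sigma_{n-1})$ into this set. So two points in different rooms have the same image, which is impossible for a reduction. This proves the claim, and $\bigcup_n\sigma_n$ is a $g$-computable path through $T$.

*Case 2: the procedure halts for every $i$.* Then
$$U=\Bigl\{\alpha\in2^{<\omega}:\ \forall i\le|\alpha|\ \ \sum_{k<i}\alpha(k)2^k\in L_i\Bigr\}$$
is a $g$-computable binary tree with at most two nodes on each level, and $Z\in[U]$. Thus $Z$ is an isolated path of $U$. An isolated path of a $g$-computable binary tree is $g$-computable, so $y_0\equiv_T Z\le_T g$.

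In both cases $g$ computes a member of $[T]$. This proves Proposition 3.1. ∎

**Proof of Theorem A.** Each of (1) and (2) implies (3) by Lemma 2.1. Proposition 3.1 gives (3)⇒(4), because the two spectra coincide whenever $S\le_{\mathbf 0}R$. Finally, (4) implies (1) and (2). For the last sentence of the theorem, take $X$ computing $R\oplus S$ in one direction, and $X$ computing a given tree and one of its paths in the other. ∎

## 4. Ceers

The relations of Section 3 are generally not c.e., so ceers require different rooms.

**Proposition 4.1.** *For every computable tree $T$ there are ceers $R,S$ such that $S\le_{\mathbf 0}R$ and*
$$\operatorname{DgSp}_\Rightarrow(R,S)=\operatorname{Up}([T])\cup\{\mathbf d:\mathbf d\ge\mathbf 0'\}.$$

The rooms will be assembled from pieces of types $r=1,2,\dots$. As $r$ increases, the pieces become deeper but sparser. For a reduction that does not compute $\mathbf 0'$, depth prevents a piece from moving into smaller types, and sparseness prevents it from moving into larger ones.

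We may assume that $\varnothing,\langle0\rangle\in T$, since adding these nodes does not change $[T]$.

### 4.1. The relations

Let $(K_s)$ be a computable increasing enumeration of the halting set $K$. Let $m(n)$ be the least $s$ with $K_s\restriction n=K\restriction n$. The function $m$ is nondecreasing, and any function that eventually majorizes it computes $K$.

The relation $s\ne m(n)$ is c.e. Indeed, it holds exactly when either $K_t\restriction n\ne K_s\restriction n$ for some $t>s$, or $s>0$ and $K_{s-1}\restriction n=K_s\restriction n$.

A *label* is a pair $(j,s)$ with $j\ge1$ and $s\ge0$. For $r\ge1$, put $e_r=(r+1)!$. The *$r$-weight* of $(j,s)$ is $j^{e_r}$. The label is *$r$-live* if
$$s=m(j^{e_r}),$$
and is *$r$-dead* otherwise. Being $r$-dead is c.e., uniformly in $r$. For each $j$ there is exactly one $r$-live label with first coordinate $j$. As with Dekker's deficiency sets, we have:

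$$\text{Every infinite set of $r$-live labels computes $K$.}\tag{1}$$

To compute $K(k)$, find $(j,s)$ in the set with $j>k$, and output $K_s(k)$.

Fix a computable injection $c:\omega^{<\omega}\to\{1,2,\dots\}$, and put $I_\sigma=\{c(\rho):\rho\preceq\sigma\}$. The domain of $R$ is the computable set of triples
$$(\sigma,r,u),\qquad \sigma\in T,\quad r\in I_\sigma,\quad u\text{ a string of labels with }|u|\le r.$$
We call $\sigma$ the *room* of this point and $r$ its *type*. Its *live part* is the longest initial segment of $u$ consisting of $r$-live labels.

Two points are $R$-equivalent exactly when they are in the same room and either

* both have empty live part, or
* they have the same type and the same nonempty live part.

This is the equivalence relation generated by the pairs
$$(\sigma,r,\varnothing)\sim(\sigma,r',\varnothing),\qquad
(\sigma,r,u)\sim(\sigma,r,u^\frown a^\frown v)\quad(a\text{ is $r$-dead}),$$
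where all triples range over the domain. These pairs form a c.e. set, so $R$ is a ceer.

Let $S$ be the restriction of $R$ to the rooms $\sigma\ne\varnothing$. Then $S$ is a ceer with infinitely many classes, and inclusion shows $S\le_{\mathbf 0}R$.

If $y\in[T]$, then $(\sigma,r,u)\mapsto(s_y(\sigma),r,u)$ is a $y$-computable reduction of $R$ to $S$, by Lemma 2.2. Also, $K$ computes a reduction by Lemma 2.1. This proves one inclusion in Proposition 4.1.

For the other inclusion, **fix a reduction $g$ of $R$ to $S$ with $K\not\le_T g$.** We show that $g$ computes a path through $T$.

### 4.2. Ranks

The points of a room with empty live part form its *central class*. To each $S$-class $C$ we assign a rank, modelled on Cantor–Bendixson rank, and a computable set $N(C)\supseteq C$.

* If $C$ is the central class of room $\tau$, put $\operatorname{rk}C=\max I_\tau$, and let $N(C)$ be the whole room.
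* Otherwise the points of $C$ have a common room $\tau$, type $q$ and nonempty live part $u$. Put $\operatorname{rk}C=q-|u|$, and let $N(C)$ consist of all points $(\tau,q,v)$ with $u\preceq v$.

The rank of a point is the rank of its class. The following facts are immediate from the definitions:

$$\text{A noncentral point of type $q$ has rank at most $q-1$.}\tag{2}$$

$$\text{Every point of $N(C)\setminus C$ is noncentral and has rank less than $\operatorname{rk}C$.}\tag{3}$$

**Lemma 4.2.** *Let $(\sigma,r,u)$ be a point such that all labels in $u$ are $r$-live. Let $C$ be the $S$-class of $g(\sigma,r,u)$.*

(a) *If $|u|<r$, then $g(\sigma,r,u^\frown a)\in N(C)\setminus C$ for all but finitely many $r$-live labels $a$.*

(b) *$\operatorname{rk}C\ge r-|u|$.*

*Proof.* (a) If $a$ is $r$-dead, then $(\sigma,r,u^\frown a)$ is equivalent to $(\sigma,r,u)$, so its image lies in $C$. Hence the $g$-computable set
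$$\{a:g(\sigma,r,u^\frown a)\notin N(C)\}$$
consists of $r$-live labels. It is finite by (1). If $a$ is $r$-live, then $(\sigma,r,u^\frown a)$ is not equivalent to $(\sigma,r,u)$, so its image is not in $C$.

(b) Induct on $r-|u|$. The case $r-|u|=0$ is trivial. Otherwise, use (a) to choose an $r$-live $a$ with $g(\sigma,r,u^\frown a)\in N(C)\setminus C$. By induction this point has rank at least $r-|u|-1$. Now apply (3). ∎

### 4.3. Central classes move only to extensions

**Lemma 4.3.** *For every $\sigma\in T$, the function $g$ maps the central class of room $\sigma$ into the central class of some room $\tau\succeq\sigma$.*

*Proof.* Put $r=c(\sigma)$. Let $C$ be the class of $g(\sigma,r,\varnothing)$, and let $\tau$ be its room. Since $c$ is injective, it suffices to show that $C$ is central and $r\in I_\tau$. Suppose this fails.

Consider the pairwise inequivalent points
$$x_j=\bigl(\sigma,r,\langle(j,m(j^{e_r}))\rangle\bigr),\qquad j\ge1.$$
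By Lemma 4.2(a), there is $j_0$ such that $g(x_j)\in N(C)\setminus C$ for all $j>j_0$. These images are noncentral points of room $\tau$.

*Step 1: for $j>j_0$, the point $g(x_j)$ has type greater than $r$.*

Suppose first that $C$ is noncentral, of type $q$. By Lemma 4.2(b) and (2), $r\le\operatorname{rk}C\le q-1$. So all points of $N(C)$ have type $q>r$.

Suppose instead that $C$ is central. By our assumption, $r\notin I_\tau$. Let $q\in I_\tau$ be the type of $g(x_j)$. Lemma 4.2(b), applied to $x_j$, and (2) give $r-1\le q-1$. Since $q\ne r$, we have $q>r$.

*Step 2: counting.*

Call a noncentral class of type $q$ *$n$-small* if every label in its live part has $q$-weight at most $n$. There are exactly $\lfloor n^{1/e_q}\rfloor$ $q$-live labels of $q$-weight at most $n$, and a live part of type $q$ has length at most $q$. Hence the number of $n$-small classes of type greater than $r$ in room $\tau$ is at most
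$$\sum_{q\in I_\tau,\ q>r}\bigl(1+n^{1/e_q}\bigr)^q.$$
This finite sum is $o(n^{1/e_r})$ as $n\to\infty$, because for $q>r$,
$$\frac q{e_q}=\frac q{(q+1)!}<\frac1{q!}\le\frac1{(r+1)!}=\frac1{e_r}.$$

On the other hand, for large $n$ the points $g(x_j)$ with $j_0<j\le n^{1/e_r}$ lie in $\lfloor n^{1/e_r}\rfloor-j_0$ distinct classes. By Step 1, these classes have type greater than $r$. So there is $n_0\ge1$ such that for every $n\ge n_0$, one of them is not $n$-small.

A $q$-live label of $q$-weight greater than $n$ has second coordinate at least $m(n+1)$. We conclude:

> $(\dagger)$ For each $n\ge n_0$ there is $j$ with $j^{e_r}\le n$ such that the string of labels in $g(x_j)$ contains a label whose second coordinate is at least $m(n+1)$.

*Step 3: computing $K$.*

Define a $g$-computable function $b$ on $\{n:n\ge n_0\}$ as follows. Put $b(n_0)=m(n_0)$. Let $b(n+1)$ be the largest second coordinate of a label occurring in any of the finitely many points
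$$g\bigl(\sigma,r,\langle(j,s)\rangle\bigr),\qquad 1\le j\le n,\quad s\le b(n),$$
or $0$ if no label occurs.

Suppose $b(n)\ge m(n)$, and take $j$ as in $(\dagger)$. Then $j\le n$ and $m(j^{e_r})\le m(n)\le b(n)$. Thus $g(x_j)$ is among the points examined, and $b(n+1)\ge m(n+1)$.

By induction, $b(n)\ge m(n)$ for all $n\ge n_0$. Hence $K\le_T g$, a contradiction. ∎

**End of the proof of Proposition 4.1.** Let $h(\sigma)$ be the room of $g(\sigma,c(\sigma),\varnothing)$. This defines a $g$-computable map $h:T\to T\setminus\{\varnothing\}$.

By Lemma 4.3, $\sigma\preceq h(\sigma)$. The same lemma shows that $h$ is injective, since $g$ sends distinct classes into distinct classes. As $\varnothing$ is not in the range of $h$, the nodes
$$\varnothing,\ h(\varnothing),\ h^2(\varnothing),\ \dots$$
are pairwise distinct. They therefore form a strictly increasing sequence in $T$, and their union is a $g$-computable path. ∎

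**Proof of Theorem B.** Each of (1) and (2) implies (3), since ceers are $\Delta^0_2$.

Assume (3). By Lemma 2.1, $\mathcal A=\operatorname{Up}([T])$ for a $\Delta^0_2$ tree $T$ with a $\Delta^0_2$ path. The condition $\forall n\,(y\restriction n\in T)$ is $\Pi^0_2$, so (4) holds.

Assume (4), and write $P=\{y:\forall n\,\exists k\ \theta(n,y\restriction k)\}$ with $\theta$ computable. The class
$$\{y\oplus f:\ \text{for all }n,\ f(n)\text{ is the least }k\text{ with }\theta(n,y\restriction k)\}$$
is $\Pi^0_1$ in $\omega^\omega$, so it equals $[T]$ for a computable tree $T$. Its members have exactly the degrees of the members of $P$. Since $P$ has a $\Delta^0_2$ member, $\operatorname{Up}([T])$ already contains every $\mathbf d\ge\mathbf 0'$. This gives (5).

Finally, (5) implies both (1) and (2) by Proposition 4.1. ∎

## 5. Consequences

By Theorems A and B, the two kinds of nonempty spectra form the same class, both in general and for ceers. Below, "spectrum" refers to either kind.

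**Corollary 5.1.** *Every countable union of nonempty spectra is a spectrum. In particular, $\operatorname{Up}(P)$ is a spectrum for every nonempty $F_\sigma$ set $P\subseteq\omega^\omega$.*

*Proof.* If the sets $P_n$ are closed, then so is $\{n^\frown y:n\in\omega,\ y\in P_n\}$. Its upward closure is $\bigcup_n\operatorname{Up}(P_n)$. Apply Theorem A. ∎

The construction in [FRS, Proposition 2.3] gives every c.e. degree as the degree of reducibility of a pair of ceers. We can now determine all such degrees.

**Corollary 5.2.** *A degree $\mathbf d$ is the degree of reducibility, or of bi-reducibility, of a pair of ceers if and only if $\mathbf d\le\mathbf 0'$.*

*Proof.* Every nonempty spectrum of ceers contains $\mathbf 0'$. Conversely, if $Y$ is $\Delta^0_2$, then $\{Y\}$ is a $\Pi^0_2$ class, and Theorem B applies. ∎

**Corollary 5.3.** *For every nonempty $\Pi^0_1$ class $P\subseteq2^\omega$, the set $\operatorname{Up}(P)$ is a spectrum of ceers. In particular, the PA degrees form a spectrum of ceers, and some spectrum of ceers has a basis of size $2^{\aleph_0}$.*

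*Proof.* The leftmost member of $P$ is $\Delta^0_2$, so Theorem B applies. For the PA degrees, take the class of complete consistent extensions of Peano arithmetic.

Jockusch and Soare [JS] constructed an infinite $\Pi^0_1$ class $P\subseteq2^\omega$ whose distinct members are Turing incomparable. This class has no computable member, hence no isolated point, so it has size $2^{\aleph_0}$. The degrees of its members form a basis of $\operatorname{Up}(P)$. ∎

## References

[AMS] R. Aharoni, M. Magidor and R. A. Shore, *On the strength of König's duality theorem for infinite bipartite graphs*, J. Combin. Theory Ser. B 54 (1992), 257–290.

[CR] B. F. Csima and D. Rossegger, *Degrees of categoricity and treeable degrees*, arXiv:2209.04524.

[FJLM] S. Flood, M. Jura, O. Levin and T. Markkanen, *The computational strength of matchings in countable graphs*, arXiv:2006.11334.

[FRS] E. Fokina, D. Rossegger and L. San Mauro, *Measuring the complexity of reductions between equivalence relations*, Computability 8 (2019); arXiv:1806.10363. Theorem numbers refer to the arXiv version.

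[JS] C. G. Jockusch, Jr. and R. I. Soare, *$\Pi^0_1$ classes and degrees of theories*, Trans. Amer. Math. Soc. 173 (1972), 33–56.

[L] J. Lakerdas-Gayle, *Isomorphism spectra and computably composite structures*, arXiv:2501.16586.
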